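\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\ps}{{p^\ast}}
\newcommand{\Lap}{(-\Delta)_p^s\,}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notations}{Notations}
\numberwithin{equation}{section}

\title[Resonance and low dimensions]{Resonance and low dimensions in the Brezis-Nirenberg problem for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the existence theorem of Mosconi, Perera, Squassina and Yang for the critical fractional $p$-Laplacian. On any bounded Lipschitz domain with $N\ge sp^2$, we find a nontrivial solution for every nonresonant $\lambda>0$ and at every higher eigenvalue whose normalized eigenfunctions form a totally disconnected set. We also remove their $C^{1,1}$ hypothesis, and for $sp\le1$ we show that the number of solutions tends to infinity with $\lambda$ in every dimension $N>sp$. On a ball we obtain infinitely many solutions for every $\lambda>0$ when $N\ge\max\{2,sp^2\}$, and also in the entire range $N>sp$ when $N\ge4$.
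\end{abstract}

\maketitle

\section{Introduction and main results}

Let $1<p<\infty$, $0<s<1$, $N>sp$, and $\ps=Np/(N-sp)$. Given a bounded Lipschitz domain $\Omega\subset\R^N$ and $\lambda>0$, we look for nontrivial solutions of
\begin{equation}\label{P}
\begin{cases}
\Lap u=\lambda|u|^{p-2}u+|u|^{\ps-2}u&\text{in }\Omega,\\
u=0&\text{in }\R^N\setminus\Omega.
\end{cases}
\end{equation}
Write $|\cdot|_r$ for the norm of $L^r(\R^N)$ and set
\[
Du(x,y)=u(x)-u(y),\qquad d\mu=\frac{dx\,dy}{|x-y|^{N+sp}},\qquad \norm u^p=\int_{\R^{2N}}|Du|^p\,d\mu .
\]
Let $W=\{u\in L^\ps(\R^N):\norm u<\infty\}$, and let $X=W^{s,p}_0(\Omega)$ consist of the $u\in W$ that vanish a.e.\ outside $\Omega$. The fractional $p$-Laplacian is the derivative of $\norm\cdot^p/p$. By a solution of \eqref{P} we mean a critical point in $X$ of
\[
I_\lambda(u)=\frac1pH_\lambda(u)-\frac1\ps|u|_\ps^\ps,\qquad H_\lambda(u)=\norm u^p-\lambda|u|_p^p .
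\]
The Sobolev constant and the associated energy level are
\[
S=\inf_{u\in W\setminus\{0\}}\frac{\norm u^p}{|u|_\ps^p},\qquad c^\ast=\frac sN\,S^{N/sp}.
\]

Let $i$ be the $\mathbb Z_2$-cohomological index of Fadell and Rabinowitz \cite{FR}. It does not decrease under odd continuous maps, it increases by one under suspension, and $i(S^{m-1})=m$ (see also \cite{PAO}). With $\M$ the unit sphere of $X$, the numbers
\[
\lambda_k=\inf\Big\{\sup_{u\in M}|u|_p^{-p}:\ M\subset\M\text{ symmetric},\ i(M)\ge k\Big\}
\]
are Dirichlet eigenvalues of $\Lap$, and $0<\lambda_1<\lambda_2\le\dots\to\infty$ \cite{ILPS}. We put $\lambda_0=0$ and denote by $K_\lambda$ the set of $w\in\M$ with $\Lap w=\lambda|w|^{p-2}w$ in $\Omega$.

Problem \eqref{P} goes back to Brezis and Nirenberg \cite{BN} for the Laplacian, and to Servadei and Valdinoci \cite{SV1,SV2} and Servadei \cite{Se} for $p=2$. For general $p$, Mosconi, Perera, Squassina and Yang \cite[Theorem 1.1]{MPSY} found a nontrivial solution under any one of the following hypotheses:
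\begin{itemize}
\item[(a)] $N=sp^2$ and $\lambda<\lambda_1$;
\item[(b)] $N>sp^2$ and $\lambda\notin\{\lambda_k\}$;
\item[(c)] $N^2>sp^2(N+s)$;
\item[(d)] $N^3+s^3p^3>sp^2N(N+s)$ and $\partial\Omega\in C^{1,1}$.
\end{itemize}
Perera, Squassina and Yang \cite{PSY} covered the intervals $(\lambda_k-S|\Omega|^{-sp/N},\lambda_k)$ in all dimensions, and Perera \cite{Pe} studied ground states. We are not aware of a wider existence range in the literature for $p\ne2$. Our first result contains (a)--(d).

\begin{theorem}\label{T1}
Let $\Omega$ be a bounded Lipschitz domain, $N>sp$, and $\lambda>0$. Problem \eqref{P} has a solution with $0<I_\lambda(u)<c^\ast$ under each of the following hypotheses:
\begin{enumerate}
\item $N\ge sp^2$ and $\lambda\notin\{\lambda_k\}$;
\item $N\ge sp^2$, $\lambda>\lambda_1$, and either $\lambda<\lambda_3$ or $K_\lambda$ is totally disconnected (for instance, finite or countable);
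\item $N^3+s^3p^3>sp^2N(N+s)$;
\item $sp\le1$ and $\lambda$ is sufficiently large.
\end{enumerate}
In case {\rm(iv)} the number of such solutions tends to infinity as $\lambda\to\infty$.
\end{theorem}

Part (i) treats the borderline dimension $N=sp^2$ above $\lambda_1$. Part (ii) allows resonance all the way down to that dimension, and part (iii) is (d) without smoothness. Part (iv) includes all large eigenvalues and applies also when $N<sp^2$; its hypothesis $sp\le1$ is automatic if $N=1$. Under rotational symmetry no value of $\lambda$ has to be excluded.

\begin{theorem}\label{T2}
Let $N\ge2$ and $N>sp$. Let $\Omega$ be a bounded Lipschitz domain that contains the origin and is invariant under the rotations of the $(x_1,x_2)$-plane. Problem \eqref{P} has infinitely many sign-changing solutions for every $\lambda>0$ if either
\begin{enumerate}
\item $N\ge sp^2$, or
\item $N\ge4$ and $\Omega$ is also invariant under the rotations of the $(x_3,x_4)$-plane.
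\end{enumerate}
\end{theorem}

Thus on a ball of dimension $N\ge4$ the problem is solvable for all admissible $s$, $p$ and $\lambda$.

One would like to know that $N\ge sp^2$ gives a nontrivial solution for every $\lambda>0$ on every Lipschitz domain. We prove this for the domains of Theorem \ref{T2}, but not in general. By Theorem \ref{T1}, an exception must have $N<sp^2+s$, and either $\lambda=\lambda_1$, or $\lambda=\lambda_k$ with $k\ge3$ and $K_\lambda$ contains a nontrivial continuum. If $sp\le1$, each domain has at most finitely many exceptional $\lambda$. For local operators, resonance in the borderline dimension was studied by Clapp and Weth \cite{CW}, Mercuri and Perera \cite{MP}, and He, Liu, Wei and Wu \cite{HLWW}. The last paper concerns the Laplacian in $\R^4$ and, like ours, exploits the sign change of higher eigenfunctions.

From \cite{MPSY} we take the truncated Sobolev minimizers, the regular subsets of sublevel sets, and the idea of concentrating near the boundary; the last two originate in Degiovanni and Lancelotti \cite{DL}. The main change is in how a concentrating function $z$ is attached to a function $w$. Instead of cutting a hole in $w$, we use $\max\{w,z+\ell\}$ locally, for a suitable constant $\ell$. The interaction then has the favorable sign where $w>0$, and we let the concentration point depend on $w$ to make use of this. For part (iv) we push $w$ away from a boundary point by a map with a logarithmic profile.

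Theorem \ref{T2}(i) is a counterpart of a result of Fortunato and Jannelli \cite{FJ} for the Laplacian. The equivariant minimization in part (ii) is modeled on Clapp and Lopez Rios \cite{CL}. What removes the condition $N\ge sp^2$ there is that minimizers with high angular frequency decay fast. Rapidly decaying sign-changing profiles were used, by a different method, by Sun, Wei and Yang \cite{SWY} for the Laplacian in the three-dimensional ball.

Theorem \ref{T1} will follow from a standard minimax criterion (compare \cite[Theorem 3.3]{HP}). It concerns the symmetric open set
\[
\OO_\lambda=\{u\in X:H_\lambda(u)<S|u|_\ps^p\}\subset X\setminus\{0\}.
\]

\begin{proposition}\label{minimax}
Let $k\ge0$ and $0<\lambda<\lambda_{k+1}$. If $\OO_\lambda$ contains a compact symmetric set of index at least $k+m$, then \eqref{P} has $m$ pairs of solutions with $0<I_\lambda<c^\ast$. For $k\ge1$, the hypothesis holds with $m=1$ if some compact symmetric $E\subset\OO_\lambda$ with $i(E)\ge k$ is contractible in $\OO_\lambda$.
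\end{proposition}

\begin{proof}
Let $\sigma_j$ be the infimum of $\sup_MH_\lambda$ over the symmetric subsets $M$ of the $C^1$-manifold $\mathcal N=\{u\in X:|u|_\ps=1\}$ with $i(M)\ge j$. Radial projection gives
\[
0<(1-\lambda/\lambda_{k+1})S\le\sigma_{k+1}\le\dots\le\sigma_{k+m}<S.
\]
A Palais-Smale sequence of $H_\lambda|_{\mathcal N}$ at a level $\sigma\in(0,S)$, multiplied by $\sigma^{1/(\ps-p)}$, is a Palais-Smale sequence of $I_\lambda$ at the level $\frac sN\sigma^{N/sp}$. By \cite[Proposition 3.1]{PSY}, $I_\lambda$ satisfies the Palais-Smale condition below $c^\ast$. The Lusternik-Schnirelmann principle for the index (see \cite{PAO}) therefore gives $m$ pairs of critical points of $H_\lambda|_{\mathcal N}$ with values in $(0,S)$. The same rescaling turns them into solutions.

A contraction $h:E\times[0,1]\to\OO_\lambda$ with $h(w,0)=w$ extends, by $h(w,-t)=-h(-w,t)$, to an odd map on the suspension of $E$. Its image has index at least $k+1$.
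\end{proof}

\begin{notations}
We write $p'=p/(p-1)$, $\nu=(N-sp)/(p-1)$, $t^\pm=\max\{\pm t,0\}$, and $B_r=B_r(0)$. The letters $c$ and $C$ stand for positive constants that may change from line to line.
\end{notations}

\section{Preliminaries}

\subsection{Truncated Sobolev minimizers}

\begin{lemma}\label{bubble}
Let $N\ge sp^2$, let $\eps,\rho>0$ with $\eps/\rho$ sufficiently small, and put $\tau=\eps^{(N-sp)/p}$. There is a radial function $z=z_{\eps,\rho}\ge0$ in $W$, vanishing outside $B_\rho$, such that $|z|_\ps=1$ and
\begin{gather}
\norm z^p\le S+C(\eps/\rho)^\nu,\qquad
|z|_p^p\ge\begin{cases}c\,\eps^{sp}\log(\rho/\eps),&N=sp^2,\\ c\,\eps^{sp},&N>sp^2,\end{cases}\label{z1}\\
\int z^{p-1}\,dx\le C\tau\rho^{sp},\qquad c\,\tau\le\int z^{\ps-1}\,dx\le C\tau.\label{z2}
\end{gather}
The constants depend only on $N,p,s$.
\end{lemma}

\begin{proof}
By \cite{BMS}, $S$ has a bounded positive radial minimizer $U$ with $U(x)\le C|x|^{-\nu}$. Normalize it by $|U|_\ps^\ps=S^{N/sp}$ and $U(0)=1$, and let $U_\eps=\tau^{-1}U(\cdot/\eps)$. For a fixed $\theta>1$ and $\eps\le\delta/2$, \cite[Section 2.3]{MPSY} provides a radial function $0\le v\le U_\eps$, equal to $U_\eps$ in $B_\delta$ and to $0$ outside $B_{\theta\delta}$, with
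\[
\norm v^p\le S^{N/sp}+C(\eps/\delta)^\nu,\qquad |v|_\ps^\ps\ge S^{N/sp}-C(\eps/\delta)^{N/(p-1)},
\]
and with the lower bound in \eqref{z1} for $|v|_p^p$, where $\delta$ replaces $\rho$. Take $\delta=\rho/\theta$ and $z=v/|v|_\ps$; this gives \eqref{z1}. For \eqref{z2}, use $U_\eps^{p-1}\le C\tau|x|^{sp-N}$ and $\int_{B_r}U_\eps^{\ps-1}=\tau\int_{B_{r/\eps}}U^{\ps-1}$, noting that $\nu(\ps-1)>N$.
\end{proof}

We have $\nu\ge sp$, with equality only if $N=sp^2$. Hence, for fixed $\rho$ and $\eps\to0$,
\begin{equation}\label{gain}
\tau^{p'}=\eps^\nu=o(|z|_p^p),\qquad H_\lambda(z)\le S-(\lambda-o(1))\,|z|_p^p .
\end{equation}

\subsection{Regular sets of prescribed index}

We shall use that eigenfunctions are bounded, and that they change sign when $\lambda>\lambda_1$ \cite{FP,BP}.

\begin{lemma}\label{set}
Let $k\ge1$ and $\lambda_k\le\lambda<\lambda_{k+1}$. There is a compact symmetric set $E\subset\M$ with $i(E)\ge k$ and $H_\lambda\le0$ on $E$, such that:
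\begin{enumerate}
\item the set $E_0=\{w\in E:H_\lambda(w)=0\}$ lies in $K_\lambda$, is empty if $\lambda>\lambda_k$, and consists of two points if $\lambda=\lambda_2<\lambda_3$;
\item $E$ is bounded in $L^\infty$ and equicontinuous on compact subsets of $\Omega$;
\item for some $x^\ast\in\partial\Omega$, we have $|w(x)|\le C|x-x^\ast|^s$ for all $w\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Proposition 3.1]{MPSY}, there is a compact symmetric set $E'\subset\M$ of index $k$, bounded in $L^\infty$, on which $|v|_p^{-p}\le\lambda_k$. For $v\in E'$, let $u\in X$ solve $\Lap u=|v|^{p-2}v$, and set $Tv=u/\norm u$. The map $T$ is odd and continuous, so $E=T(E')$ is compact and $i(E)\ge k$. Testing with $u$ and with $v$, we get
\[
\norm u^p\le|v|_p^{p-1}|u|_p,\qquad |v|_p^p\le\norm u^{p-1},
\]
and therefore $|Tv|_p\ge|v|_p$. If equality holds, then the first H\"older inequality is an equality. In that case $u$ is a positive multiple of $v$, and $Tv=v$ is an eigenfunction with eigenvalue $|v|_p^{-p}$. This proves $H_\lambda\le0$ on $E$ and the first two claims in (i). Since $\norm u^{p-1}\ge1/\lambda_k$, we also have $|\Lap w|\le C$ in $\Omega$ for $w\in E$.

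Let $x^\ast$ minimize $x_N$ on $\overline\Omega$, and let $d(x)=(x_N-x_N^\ast)^+$. By \cite[Section 3]{IMS}, $\Lap d^s=0$ in $\{d>0\}$. The function $\psi=\min\{d,2\operatorname{diam}\Omega\}^s$ is obtained by lowering $d^s$ at a positive distance from $\Omega$, so $\Lap\psi\ge c$ in $\Omega$ by \cite[Lemma 2.8]{IMS}. The comparison principle \cite[Proposition 2.10]{IMS} gives $|w|\le C\psi$, which proves (iii) and the $L^\infty$ bound. Equicontinuity follows from the interior H\"older estimate for bounded solutions with bounded right-hand side \cite[Section 5]{IMS} (add a dummy variable if $N=1$).

If $\lambda=\lambda_2<\lambda_3$, we follow \cite{BP} and take instead $E=\M\cap\operatorname{span}\{w^+,w^-\}$ for one $w\in K_\lambda$. This set has index $2$, and (ii), (iii) hold because they hold for $w$. The increments $\alpha=Dw^+$ and $\beta=-Dw^-$ satisfy $\alpha\beta\ge0$ and $\alpha+\beta=Dw$. By convexity, for $a,b\in\R$,
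\[
|a\alpha+b\beta|^p\le|Dw|^{p-2}Dw\,(|a|^p\alpha+|b|^p\beta),
\]
with strict inequality if $a\ne b$ and $\alpha\beta\ne0$. Integrating, and testing the equation of $w$ with $|a|^pw^+-|b|^pw^-$, we get $H_\lambda(aw^+-bw^-)\le0$, with equality only for $a=b$.
\end{proof}

By (ii), convergence in $E$ implies locally uniform convergence in $\Omega$.

\subsection{A gluing estimate}

\begin{lemma}\label{glue}
Let $B=B_R(\xi)\subset\Omega$ and $\rho\le R/2$. Let $w,z\in X$, with $z\ge0$ and $z=0$ outside $B_\rho(\xi)$. Suppose that $\ell\in\R$, $L\ge0$ and $A\ge1$ satisfy
\begin{equation}\label{hyp}
|\ell|\le L,\qquad \ell+L/A\le w\le L\quad\text{in }B.
\end{equation}
Define $u=\max\{w,z+\ell\}$ in $B$ and $u=w$ elsewhere, and put
\[
Z=\{u>w\},\qquad T_r=\int_{\R^N\setminus B}\frac{|w(y)-\ell|^r}{|y-\xi|^{N+sp}}\,dy .
\]
Then $u\in X$, $Z\subset B_\rho(\xi)$, $L^{p-1}|Z|\le A^{p-1}\int z^{p-1}$, and, with $C=C(N,p,s,A)$,
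\begin{align}
\norm u^p&\le\norm w^p+\norm z^p+C\,T_1\int z^{p-1}\,dx+C\,T_p\,|Z|,\label{g1}\\
|u|_r^r&\ge|w|_r^r+|z|_r^r+r\ell\int z^{r-1}\,dx-CL^{r-p+1}\int z^{p-1}\,dx,\qquad r=p,\ps.\label{g2}
\end{align}
\end{lemma}

\begin{proof}
On $Z$ we have $z>w-\ell\ge L/A$, which gives both claims about $Z$. If $\varphi\in C_c^\infty(B_R,[0,1])$ equals $1$ on $B_\rho$, then
\begin{equation}\label{formula}
u=w+\big(\varphi(\cdot-\xi)\,(z+\ell-w)\big)^+\in X.
\end{equation}

On $B\times B$ we have $|Du|\le\max\{|Dw|,|Dz|\}$. If $y\notin B$ and $x\notin Z$, then $Du=Dw$. If $y\notin B$ and $x\in Z$, then $|x-y|\ge|y-\xi|/2$ and
\[
|Du|^p=|z(x)+\ell-w(y)|^p\le|Dz|^p+Cz(x)^{p-1}|w(y)-\ell|+C|w(y)-\ell|^p .
\]
Integration gives \eqref{g1}.

Inequality \eqref{g2} holds pointwise for the integrands. On $Z$, convexity gives $|u|^r\ge z^r+r\ell z^{r-1}$, while $|w|^r\le L^r\le A^{p-1}L^{r-p+1}z^{p-1}$. On $B\setminus Z$ we have $u=w$ and $z\le2L$, so $z^r+r\ell z^{r-1}\le CL^{r-p+1}z^{p-1}$. Outside $B$ we have $u=w$ and $z=0$.
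\end{proof}

\section{Proof of Theorem \ref{T1}}

Choose $k\ge0$ with $\lambda_k\le\lambda<\lambda_{k+1}$. Hypothesis (iii) can be written as
\begin{equation}\label{dim}
N^2(N-sp^2)>s^2p^2(N-sp),
\end{equation}
so it implies $N>sp^2$. If $k=0$ and $N\ge sp^2$, then by \eqref{gain} a translate of some $z_{\eps,\rho}$ lies in $\OO_\lambda$. Together with its negative it forms a set of index $1$, and Proposition \ref{minimax} applies. So we assume $k\ge1$ and take $E\subset\OO_\lambda$ from Lemma \ref{set}.

For (i)--(iii) we contract $E$ in $\OO_\lambda$. We will choose a path $\gamma:[0,1]\to\Omega$, continuous functions $f:E\to[0,1]$ and $\ell:E\to\R$, and numbers $L$, $A$, $\eps$ and $2\rho\le R\le\operatorname{dist}(\gamma,\partial\Omega)$, so that every $w\in E$ satisfies \eqref{hyp} with $\ell=\ell(w)$ and $\xi=\xi(w):=\gamma(f(w))$. Let $z=z_{\eps,\rho}$, and let $(a,t)$ run over the arc
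\[
\Gamma=\{(a,t)\in[0,1]^2:\max\{a,t\}=1\}.
\]
Define $u=u(w,a,t)$ by applying Lemma \ref{glue} to $aw$, $tz(\cdot-\xi(w))$, $a\ell(w)$ and $aL$. By \eqref{formula}, $u$ is a continuous map $E\times\Gamma\to X$, and
\[
u(w,1,0)=w,\qquad u(w,0,1)=z(\cdot-\xi(w)).
\]
The last map can be deformed to a constant by translation along $\gamma$, which changes neither $H_\lambda$ nor $|\cdot|_\ps$. By Proposition \ref{minimax}, it is therefore enough to prove that
\begin{equation}\label{goal}
H_\lambda(u)<S|u|_\ps^p\quad\text{on }E\times\Gamma .
\end{equation}
We will use the elementary inequality
\begin{equation}\label{elem}
(1+x-y)^{p/\ps}\ge1+cx-y\qquad(0\le x\le C,\ 0\le y\le1),
\end{equation}
where $c\in(0,1)$ depends on $C$. It is checked separately for $x\ge y$ and $x<y$.

\subsection{Case 1: $N\ge sp^2$ and $\lambda$ is as in (i) or (ii)}

By Lemma \ref{set}, $E_0$ is a compact, totally disconnected, possibly empty set of sign-changing functions. So the sets $\{w\in E_0:w(x)>0\}$, $x\in\Omega$, form an open cover of $E_0$. A totally disconnected compact metric space has a basis of clopen sets. Hence $E_0$ splits into finitely many disjoint compact sets $E_j$, with points $y_j\in\Omega$ such that $w(y_j)>0$ on $E_j$. Take a path $\gamma$ in $\Omega$ with $\gamma(t_j)=y_j$ and, by Tietze's theorem, a continuous $f:E\to[0,1]$ equal to $t_j$ on $E_j$. If $E_0$ is empty, take $\gamma$ and $f$ constant.

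The continuous function $\max\{-H_\lambda(w),w(\xi(w))\}$ is positive on $E$, so it is at least $3\kappa$ for some $\kappa>0$. Set
\[
\ell(w)=\min_{\overline{B_R(\xi(w))}}w-\kappa,\qquad L=\sup_{w\in E}|w|_\infty+\kappa,\qquad A=L/\kappa .
\]
Then \eqref{hyp} holds. By equicontinuity we can fix $R<\operatorname{dist}(\gamma,\partial\Omega)$ so small that
\begin{equation}\label{alt}
\ell(w)\ge\kappa\quad\text{or}\quad H_\lambda(w)\le-\kappa\qquad\text{for each }w\in E.
\end{equation}

In Lemma \ref{glue} we now have $T_1\le Ca$, $T_p\le Ca^p$, and $a^{p-1}|Z|\le C\int z^{p-1}$. Together with \eqref{z2}, this gives
\begin{align*}
H_\lambda(u)&\le a^pH_\lambda(w)+t^pH_\lambda(z)+Ca\tau\rho^{sp},\\
|u|_\ps^\ps&\ge t^\ps+c\,a^\ps+\ps a\,t^{\ps-1}\ell(w)\int z^{\ps-1}\,dx-Ca\tau\rho^{sp},
\end{align*}
with constants independent of $w,a,t,\rho,\eps$. For $t=1$ and small $\eps$, \eqref{z2} and \eqref{elem} yield
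\[
H_\lambda(u)-S|u|_\ps^p\le H_\lambda(z)-S+\Big[a^pH_\lambda(w)+a\tau\big(C_1\rho^{sp}+C_1\ell(w)^--c_1\ell(w)^+\big)\Big].
\]
Fix $\rho\le R/2$ with $C_1\rho^{sp}\le c_1\kappa$. Under the first alternative in \eqref{alt}, the bracket is nonpositive. Under the second, it is at most $-\kappa a^p+Ca\tau\le C\tau^{p'}$. By \eqref{gain}, the right-hand side is thus negative for small $\eps$, uniformly in $w$ and $a$.

For $a=1$, the same two estimates give $H_\lambda(u)\le St^p+o(1)$ and $|u|_\ps^\ps\ge t^\ps+c-o(1)$ as $\eps\to0$, uniformly in $w$ and $t$. This proves \eqref{goal}.

\subsection{Case 2: $N^3+s^3p^3>sp^2N(N+s)$}

By \eqref{dim} we can fix $\alpha$ with
\begin{equation}\label{alpha}
\frac{s^2p^2}{N^2}<\alpha<\frac{N-sp^2}{N-sp}.
\end{equation}
Let $\rho=\eps^\alpha$ and $R=2\rho$. Since $\Omega$ is Lipschitz, it contains a cone with vertex at the point $x^\ast$ of Lemma \ref{set}. So for small $\eps$ there is a ball $B=B_R(\xi)\subset\Omega$ with $|\xi-x^\ast|\le C\rho$, and we take $\gamma\equiv\xi$. For $w\in E$ we have $|w|\le C_2\rho^s$ in $B$ and $|w(y)|\le C|y-\xi|^s$ outside $B$. Thus \eqref{hyp} holds with $L=2C_2\rho^s$, $\ell=-L$ and $A=2$. As $w$ vanishes outside $\Omega$,
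\[
T_1\le Ca\rho^{s-sp},\qquad T_p\le Ca^p|\log\rho|,\qquad|Z|\le C\rho^N .
\]
Lemma \ref{glue}, \eqref{z2} and $H_\lambda(w)\le0$ now give
\[
H_\lambda(u)\le t^pH_\lambda(z)+Ca\tau\rho^s+Ca^p\rho^N|\log\rho|,\qquad
|u|_\ps^\ps\ge t^\ps+c\,a^\ps-Ca\tau\rho^s .
\]
For $a=1$, \eqref{goal} follows as in Case 1. For $t=1$, note that
\[
a\tau\rho^s=a\rho^{N/p}(\eps/\rho)^{(N-sp)/p}\le a^p\rho^N+(\eps/\rho)^\nu .
\]
Using \eqref{z1} and \eqref{elem}, and then maximizing over $a$, we obtain
\begin{align*}
H_\lambda(u)-S|u|_\ps^p&\le-c\,\eps^{sp}+C(\eps/\rho)^\nu+Ca^p\rho^N|\log\rho|-c\,a^\ps\\
&\le-c\,\eps^{sp}+C\eps^{(1-\alpha)\nu}+C\big(\eps^{\alpha N}|\log\eps|\big)^{N/sp}.
\end{align*}
Condition \eqref{alpha} says exactly that $(1-\alpha)\nu>sp$ and $\alpha N^2/sp>sp$. So \eqref{goal} holds for small $\eps$.

\subsection{Case 3: $sp\le1$ and $\lambda$ is large}

Fix $m\ge1$. After a rigid motion, $\Omega$ agrees near $0$ with $\{x_N>\phi(x')\}$, where $\phi$ is Lipschitz and $\phi(0)=0$ (read $\phi=0$ if $N=1$). Put
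\[
r=\frac1{8(1+\operatorname{Lip}\phi)},\qquad B'=B_r(e_N/4),\qquad B''=B_{2r}(e_N/4),
\]
and fix an $m$-dimensional subspace $Y\subset C_c^\infty(B')$.

\smallskip\noindent\emph{Step 1: choice of scale.}
Let $v\in Y$, and let $h\in W\cap L^p(\R^N)$ vanish in $B''$. The increments $Dh$ and $Dv$ are both nonzero only if one point, say $x$, is in $B'$ and the other is outside $B''$. For such pairs and any $\eta>0$,
\[
|v(x)-h(y)|^p\le(1+\eta)|h(y)|^p+C_\eta|v(x)|^p .
\]
Integrating and using H\"older's inequality, we get
\[
\norm{h+v}^p\le\norm h^p+\norm v^p+C\eta|h|_\ps^p+C_\eta|v|_p^p .
\]
Take $C\eta=S/3$. As $Y$ has finite dimension, there is a $\Lambda>0$ such that, for all these $h$ and $v$,
\begin{equation}\label{sum}
H_\Lambda(h+v)\le H_\Lambda(h)+\tfrac S3|h|_\ps^p .
\end{equation}

Dilation transforms the problem with data $(\Omega,\lambda)$ into the one with data $(\Omega',\Lambda)$, where $\Omega'=(\lambda/\Lambda)^{1/sp}\Omega$. It preserves $k$ and the energies of solutions. We work in $\Omega'$ and again write $E$ for the dilated set, so that $H_\Lambda\le0$ on $E$. For any fixed $n$ and all large $\lambda$, $\Omega'$ agrees in $B_{e^n}$ with the epigraph of a function that vanishes at $0$ and has the same Lipschitz constant as $\phi$. By the choice of $r$,
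\begin{equation}\label{room}
B''\subset\Omega',\qquad B''-e_N/2\subset B_1\setminus\Omega'.
\end{equation}

\smallskip\noindent\emph{Step 2: moving $E$ off $B''$.}
For large $n$, set
\[
\chi(x)=\min\Big\{1,\Big(1-\frac{\log|x|}n\Big)^+\Big\},\qquad
\Phi(x)=x+\frac{\chi(x)}2\,e_N,\qquad
\omega(x)=\frac{\exp(-e^{-n}|x|)}{n(1+|x|)} .
\]
The map $\Phi$ is a bi-Lipschitz homeomorphism of $\R^N$. It is the identity outside $B_{e^n}$ and moves points upward inside that ball, so $\Phi(\Omega')\subset\Omega'$. We have $|\nabla\chi|\le2e\,\omega$ and $|\nabla\log\omega|\le2$. Since $sp\le1$ and $N>sp$,
\begin{equation}\label{omega}
\int\omega^{N/sp}\,dx\le n^{-N/sp}\int\frac{\exp(-e^{-n}|x|)}{(1+|x|)^N}\,dx\le Cn^{1-N/sp}\to0 .
\end{equation}

Write $\bar g=(g(x)+g(y))/2$ for any function $g$. As $\chi$ and $\omega$ are radial and $\omega$ decreases, $|D\chi|\le C\bar\omega|x-y|$. The Jacobian $J$ of $\Phi$ satisfies $|J-1|\le C\omega$. Hence there is a $C_0=C_0(N,p,s)$ such that, for large $n$,
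\[
\frac{J(x)J(y)}{|\Phi(x)-\Phi(y)|^{N+sp}}\le\frac{1+C_0\bar\omega}{|x-y|^{N+sp}},\qquad C_0\omega\le\frac12 .
\]
For $w\in E$, put $g=(1-C_0\omega)w$ and $\widetilde w=g\circ\Phi^{-1}$. Then $\widetilde w$ is a nonzero element of $W_0^{s,p}(\Omega')$, and it vanishes in $B''$ by \eqref{room}. From $Dg=(1-C_0\bar\omega)Dw-C_0\bar w\,D\omega$, convexity, and $|D\omega|\le C\bar\omega\min\{1,|x-y|\}$, we get
\[
|Dg|^p\le(1-C_0\bar\omega)|Dw|^p+C\bar\omega\,|\bar w|^p\min\{1,|x-y|^p\}.
\]
Multiply by $1+C_0\bar\omega$ and integrate against $d\mu$. In the last term, apply H\"older's inequality in $x$ with $y-x$ fixed. This gives
\[
\norm{\widetilde w}^p\le\norm w^p+C|\omega|_{N/sp}|w|_\ps^p .
\]
A change of variables also gives $|\widetilde w|_p^p\ge|w|_p^p-C|\omega|_{N/sp}|w|_\ps^p$ and $|w|_\ps\le C|\widetilde w|_\ps$. These constants depend only on $N,p,s$. By \eqref{omega} we can fix $n$, independently of $\lambda$, so that
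\begin{equation}\label{push}
H_\Lambda(\widetilde w)\le C(1+\Lambda)|\omega|_{N/sp}|\widetilde w|_\ps^p\le\tfrac S3|\widetilde w|_\ps^p\qquad(w\in E).
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
Consider the functions $u=(1-t)\widetilde w+tv$ with $w\in E$, $v\in Y$, $\norm v=1$ and $t\in[0,1]$. The two summands have disjoint supports, so $u\ne0$, and \eqref{sum} and \eqref{push} give $H_\Lambda(u)\le\frac23S|u|_\ps^p$. These functions form an odd continuous image of the $m$-fold suspension of $E$, hence a compact set of index at least $k+m$. Proposition \ref{minimax} gives $m$ pairs of solutions for all large $\lambda$. \qed

\section{Proof of Theorem \ref{T2}}

Let $\zeta_1=x_1+\mathrm ix_2$ and, in case (ii), $\zeta_2=x_3+\mathrm ix_4$. Let $\varrho_m$ be the rotation that multiplies $\zeta_1$ by $e^{\mathrm i\pi/m}$ and fixes the other coordinates. In case (i), let $G$ be the group generated by $\varrho_m$. In case (ii), let $G$ be the direct product of that group with the circle acting by $(\zeta_1,\zeta_2)\mapsto e^{\mathrm i\theta}(\zeta_1,\zeta_2)$. Let $F$ be the subspace fixed by $G$. Every orbit outside $F$ has $n$ points, where $n=2m$ in case (i) and $n=\infty$ in case (ii).

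Let $\sigma:G\to\{\pm1\}$ be the character with $\sigma(\varrho_m)=-1$ that is trivial on the circle. Set
\[
W_G=\{u\in W:u\circ g=\sigma(g)u\ \ \forall g\in G\},\qquad X_G=X\cap W_G,
\]
\[
S_G=\inf_{W_G\setminus\{0\}}\frac{\norm u^p}{|u|_\ps^p},\qquad
S_G(\lambda)=\inf_{X_G\setminus\{0\}}\frac{H_\lambda(u)}{|u|_\ps^p}.
\]
These spaces are nontrivial: multiply $\operatorname{Re}\zeta_1^m$, respectively $\operatorname{Re}(\zeta_1\bar\zeta_2)^m$, by a radial cut-off function. At a point of $W_G$, the derivative of an even $G$-invariant functional takes the same value on $\varphi$ and on $\int_G\sigma(g)\,\varphi\circ g\,dg$. So critical points and Palais-Smale sequences in $W_G$ or $X_G$ remain so in $W$ or $X$.

\subsection{Equivariant Sobolev minimizers}

\begin{lemma}\label{hardy}
There are numbers $\eta_m\to0$ such that, for large $m$,
\begin{gather*}
|u|_p^p\le\eta_m\norm u^p\qquad(u\in X_G),\\
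\int_{|x|>R}\frac{|u|^p}{|x|^{sp}}\,dx\le\eta_m\int_{|x|,|y|>R}|Du|^p\,d\mu\qquad(u\in W_G,\ R>0).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\mathcal A$ be $\Omega$ or $\{1<|x|<2\}$. We claim that $\int_{\mathcal A}|u|^p\le\eta_m\int_{\mathcal A\times\mathcal A}|Du|^p\,d\mu$, with $\eta_m\to0$, whenever $u\circ\varrho_m=-u$. Otherwise, along a sequence $m\to\infty$, there are such functions $u_m$ that have norm one in $L^p(\mathcal A)$ and are bounded in $W^{s,p}(\mathcal A)$. A subsequence converges in $L^p(\mathcal A)$ to some $u\ne0$. Since $\varrho_m$ tends to the identity, $u=\lim u_m\circ\varrho_m=-u$, a contradiction. The claim gives the first inequality. The second follows by scaling and summing over dyadic annuli.
\end{proof}

\begin{lemma}\label{attain}
If $S_G<n^{sp/N}S$, then $S_G$ is attained. In particular, it is attained in case {\rm(ii)}.
\end{lemma}

\begin{proof}
We first recall a refined Sobolev inequality, proved by Hedberg's argument \cite{He}. For $u\in W$, let
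\[
M=\sup_{x,r}r^{N/\ps-N}\Big|\int_{B_r(x)}u\,dy\Big|,\qquad q(x)^p=\int\frac{|Du|^p}{|x-y|^{N+sp}}\,dy .
\]
Comparing $u(x)$ with its mean on $B_r(x)$ gives $|u(x)|\le C(r^sq(x)+Mr^{-N/\ps})$. Optimizing in $r$ and integrating, we get $|u|_\ps^\ps\le CM^{\ps-p}\norm u^p$.

By Ekeland's principle, $S_G$ has a minimizing sequence with $|u_j|_\ps=1$ and
\[
\Lap u_j-S_G|u_j|^{\ps-2}u_j\to0\quad\text{in }W^\ast .
\]
Dilations and translations along $F$ preserve $W_G$. By the refined inequality we may thus assume that $|\int_{B_1(y_j)}u_j|\ge c$ for some $y_j\perp F$. Along a subsequence, $v_j=u_j(\cdot+y_j)$ converges weakly and a.e.\ to some $V\ne0$ with $|V|_\ps\le1$. The sequences $|Dv_j|^{p-2}Dv_j$ and $|v_j|^{\ps-2}v_j$ converge a.e.\ and are bounded in $L^{p'}(d\mu)$ and $L^{(\ps)'}$, so they converge weakly. Testing with $V$ gives
\begin{equation}\label{quot}
\norm V^p/|V|_\ps^p=S_G|V|_\ps^{\ps-p}.
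\end{equation}

If $(y_j)$ has a bounded subsequence, then a translate of $V$ lies in $W_G$, and it is a minimizer by \eqref{quot}. Otherwise we may assume that $|y_j|\to\infty$ and $y_j/|y_j|\to y\notin F$. Choose a finite $l\le n$ with $S_G<l^{sp/N}S$, and $g_1,\dots,g_l\in G$ such that the points $g_iy$ are distinct. For every $R$, the $l$ balls $B_R(g_iy_j)$ are eventually disjoint, and $|u_j|^\ps$ has the same integral on each. By Fatou's lemma, $l|V|_\ps^\ps\le1$. Now \eqref{quot} gives $S\le l^{-sp/N}S_G$, a contradiction.
\end{proof}

\subsection{Decay estimates}

Fix a smooth radial function $\psi$ with values in $[0,1]$, equal to $0$ in $B_2$ and to $1$ outside $B_4$. Let $\psi_R=\psi(\cdot/R)$.

\begin{lemma}\label{decay}
Let $m$ be sufficiently large, and let $V$ be a minimizer for $S_G$ with $|V|_\ps=1$. Then $V_R=(1-\psi_R)V$ satisfies
\[
\norm{V_R}^p\le S_G+o(R^{-sp}),\qquad|V_R|_\ps^\ps\ge1-o(R^{-sp})\qquad\text{as }R\to\infty .
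\]
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $N,p,s$, and $\eta=\eta_m\le1$. Set
\begin{gather*}
e(R)=\int_{|x|,|y|>R}|DV|^p\,d\mu,\qquad h(R)=\int_{|y|>R}\frac{|V|^p}{|y|^{sp}}\,dy,\\
b(R)=\int_{|x|<R,\ |y|>2R}|V(x)|^{p-1}|V(y)|\,d\mu .
\end{gather*}
Call a pair $(x,y)$ \emph{outer} if it occurs in $e(R)$, and \emph{mixed} if, up to order, it occurs in $b(R)$. On all other pairs $D(\psi_RV)=0$. Lemma \ref{hardy} gives $h(R)\le\eta\,e(R)$. We have $D(\psi_RV)=\psi_R(x)DV+V(y)D\psi_R$ and
\[
\int\frac{|D\psi_R|^p}{|x-y|^{N+sp}}\,dx\le\frac C{|y|^{sp}}\quad(|y|>R),\qquad
\int_{B_R}\frac{dx}{|x-y|^{N+sp}}\le\frac C{|y|^{sp}}\quad(|y|>2R).
\]
These bounds, and Sobolev's inequality for $\psi_{R/2}V$, give
\begin{equation}\label{tail}
\norm{\psi_RV}^p\le Ce(R),\qquad\int_{|x|>2R}|V|^\ps\,dx\le Ce(R/2)^{\ps/p}.
\end{equation}

Test $\Lap V=S_G|V|^{\ps-2}V$ with $\psi_RV$. By H\"older's inequality, the outer pairs contribute at least $e(4R)-Ce(R)^{1/p'}h(R)^{1/p}$. The mixed pairs contribute at least $-2b(R)$, because $|\beta-\alpha|^{p-2}(\beta-\alpha)\beta\ge-|\alpha|^{p-1}|\beta|$ for all real $\alpha,\beta$. Therefore
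\begin{equation}\label{cacc}
e(4R)\le C\eta^{1/p}e(R)+2b(R)+CS_G\,e(R/2)^{\ps/p}.
\end{equation}

Let $\vartheta=sp+N/p$ and $\Theta(R)=1+\sup_{1\le r\le R}r^\vartheta e(r)$. For $1\le r\le R$,
\[
\int_{r<|x|<2r}|V|^p\,dx\le Cr^{sp}h(r)\le C\,\Theta(R)\,r^{-N/p}.
\]
Apply H\"older's inequality on $B_1$ and on each dyadic annulus, and sum. This gives the first of the two estimates
\[
\int_{B_R}|V|^{p-1}\,dx\le C\,\Theta(R)^{1/p'}R^{N/p^2},\qquad
\int_{|y|>2R}\frac{|V|\,dy}{|y|^{N+sp}}\le Ch(R)^{1/p}R^{-N/p-s(p-1)},
\]
and the second is H\"older's inequality again. Multiplying them and using $h(R)\le\eta\,\Theta(R)R^{-\vartheta}$, we find
\begin{equation}\label{b}
b(R)\le C\eta^{1/p}\,\Theta(R)\,R^{-\vartheta}.
\end{equation}
So for $R\ge2$, \eqref{cacc} implies
\[
(4R)^\vartheta e(4R)\le C_3\big(\eta^{1/p}+S_G\,e(R/2)^{\ps/p-1}\big)\,\Theta(R),
\]
with $C_3$ independent of $m$. Take $m$ so large that $C_3\eta^{1/p}\le1/4$. Since $e(R)\to0$, the right-hand side is at most $\Theta(R)/2$ for all $R$ beyond some $R_0$. For these $R$,
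\[
\Theta(4R)\le\max\{\Theta(4R_0),\,1+\Theta(4R)/2\},
\]
so $\Theta$ is bounded. Hence $e$, $h$ and, by \eqref{b}, $b$ are $O(R^{-\vartheta})=o(R^{-sp})$.

The estimate for $|V_R|_\ps$ now follows from \eqref{tail}. In $\norm{V_R}^p$, the outer pairs contribute at most $Ce(R)$, by \eqref{tail}. On mixed pairs with $|x|<R$,
\[
|DV_R|^p\le|DV|^p+C\big(|V(x)|^{p-1}|V(y)|+|V(y)|^p\big),
\]
and on the remaining pairs $DV_R=DV$. Thus $\norm{V_R}^p\le S_G+C(e(R)+b(R)+h(R))$.
\end{proof}

\subsection{Conclusion}

Fix $\lambda>0$. Take $m$ so large that Lemma \ref{decay} applies and $\lambda\eta_m<1$. Then $S_G(\lambda)>0$ by Lemma \ref{hardy}. We claim that
\begin{equation}\label{strict}
S_G(\lambda)<S_G .
\end{equation}

Suppose first that $S_G$ is attained, and let $B_{4r}\subset\Omega$. With $V_R$ as in Lemma \ref{decay}, the function $x\mapsto V_R(Rx/r)$ belongs to $X_G$. Since $|V_R|_p$ is bounded away from zero for large $R$,
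\[
S_G(\lambda)\le\frac{\norm{V_R}^p-\lambda(r/R)^{sp}|V_R|_p^p}{|V_R|_\ps^p}\le S_G-cR^{-sp}+o(R^{-sp}),
\]
and \eqref{strict} follows.

If $S_G$ is not attained, then by Lemma \ref{attain} we are in case (i) and $S_G\ge(2m)^{sp/N}S$. Fix $\xi\in\Omega\setminus F$ and $\rho>0$ such that the $2m$ balls $B_{2\rho}(g\xi)$ are disjoint and lie in $\Omega$. With $z=z_{\eps,\rho}$, put $v=\sum_{g\in G}\sigma(g)\,z(\cdot-g\xi)\in X_G$. For $\alpha,\beta\ge0$ we have $(\alpha+\beta)^p\le\alpha^p+\beta^p+C(\alpha^{p-1}\beta+\alpha\beta^{p-1})$. Applying this to pairs of points in different balls, and using \eqref{z2} and \eqref{gain}, we get
\[
\norm v^p-2m\norm z^p\le C\int z^{p-1}\,dx\int z\,dx\le C\tau|z|_p=o(|z|_p^p).
\]
Since $|v|_p^p=2m|z|_p^p$ and $|v|_\ps^\ps=2m$, it follows that
\[
S_G(\lambda)\le(2m)^{sp/N}\big(S-(\lambda-o(1))|z|_p^p\big)<S_G
\]
for small $\eps$. This proves \eqref{strict}.

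We finish as in \cite{BN}. Let $(u_j)$ be a minimizing sequence for $S_G(\lambda)$ with $|u_j|_\ps=1$, converging weakly, in $L^p$ and a.e.\ to $u\in X_G$. Along a subsequence, $|u_j-u|_\ps\to\delta$. The Brezis-Lieb lemma \cite{BL}, applied to $u_j$ and to $Du_j$, gives
\[
1=|u|_\ps^\ps+\delta^\ps\le|u|_\ps^p+\delta^p,\qquad
S_G(\lambda)\ge H_\lambda(u)+S_G\delta^p\ge S_G(\lambda)|u|_\ps^p+S_G\delta^p .
\]
By \eqref{strict}, $\delta=0$. So $u$ is a minimizer, and a multiple of it is a nontrivial solution of \eqref{P} with $u\circ\varrho_m=-u$. In particular this solution changes sign.

We have such a solution for every large $m$. A fixed nonzero $u\in L^p$ satisfies $u\circ\varrho_m=-u$ for only finitely many $m$, because $u\circ\varrho_m\to u$. Hence there are infinitely many distinct solutions. \qed

\begin{thebibliography}{99}

\bibitem{BMS} L. Brasco, S. Mosconi, M. Squassina, \emph{Optimal decay of extremals for the fractional Sobolev inequality}, Calc. Var. Partial Differential Equations 55 (2016), Art. 23.

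\bibitem{BP} L. Brasco, E. Parini, \emph{The second eigenvalue of the fractional $p$-Laplacian}, Adv. Calc. Var. 9 (2016), 323--355.

\bibitem{BL} H. Brezis, E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{BN} H. Brezis, L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{CL} M. Clapp, L. Lopez Rios, \emph{Entire nodal solutions to the pure critical exponent problem for the $p$-Laplacian}, J. Differential Equations 265 (2018), 891--905.

\bibitem{CW} M. Clapp, T. Weth, \emph{Multiple solutions for the Brezis-Nirenberg problem}, Adv. Differential Equations 10 (2005), 463--480.

\bibitem{DL} M. Degiovanni, S. Lancelotti, \emph{Linking solutions for $p$-Laplace equations with nonlinearity at critical growth}, J. Funct. Anal. 256 (2009), 3643--3659.

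\bibitem{FR} E. Fadell, P. Rabinowitz, \emph{Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems}, Invent. Math. 45 (1978), 139--174.

\bibitem{FJ} D. Fortunato, E. Jannelli, \emph{Infinitely many solutions for some nonlinear elliptic problems in symmetrical domains}, Proc. Roy. Soc. Edinburgh Sect. A 105 (1987), 205--213.

\bibitem{FP} G. Franzina, G. Palatucci, \emph{Fractional $p$-eigenvalues}, Riv. Math. Univ. Parma 5 (2014), 373--386.

\bibitem{HP} H. Hajaiej, K. Perera, \emph{Resonant Br\'ezis-Nirenberg problem for scaled operators}, arXiv:2612.31988.

\bibitem{HLWW} R. He, X. Liu, J. Wei, Y. Wu, \emph{A refined blow-up analysis of the Brezis-Nirenberg equation and its application: The one-bubble case for $N\ge4$}, arXiv:2607.11132.

\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

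\bibitem{ILPS} A. Iannizzotto, S. Liu, K. Perera, M. Squassina, \emph{Existence results for fractional $p$-Laplacian problems via Morse theory}, Adv. Calc. Var. 9 (2016), 101--125.

\bibitem{IMS} A. Iannizzotto, S. Mosconi, M. Squassina, \emph{Global H\"older regularity for the fractional $p$-Laplacian}, Rev. Mat. Iberoam. 32 (2016), 1353--1392.

\bibitem{MP} C. Mercuri, K. Perera, \emph{New multiplicity results for critical $p$-Laplacian problems}, arXiv:2105.11379.

\bibitem{MPSY} S. Mosconi, K. Perera, M. Squassina, Y. Yang, \emph{The Brezis-Nirenberg problem for the fractional $p$-Laplacian}, Calc. Var. Partial Differential Equations 55 (2016), Art. 105; arXiv:1508.00700.

\bibitem{Pe} K. Perera, \emph{On the existence of ground state solutions to critical growth problems nonresonant at zero}, arXiv:2106.12170.

\bibitem{PAO} K. Perera, R. P. Agarwal, D. O'Regan, \emph{Morse Theoretic Aspects of $p$-Laplacian Type Operators}, Math. Surveys Monogr. 161, Amer. Math. Soc., 2010.

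\bibitem{PSY} K. Perera, M. Squassina, Y. Yang, \emph{Bifurcation and multiplicity results for critical fractional $p$-Laplacian problems}, Math. Nachr. 289 (2016), 332--342.

\bibitem{Se} R. Servadei, \emph{A critical fractional Laplace equation in the resonant case}, Topol. Methods Nonlinear Anal. 43 (2014), 251--267.

\bibitem{SV1} R. Servadei, E. Valdinoci, \emph{A Brezis-Nirenberg result for non-local critical equations in low dimension}, Commun. Pure Appl. Anal. 12 (2013), 2445--2464.

\bibitem{SV2} R. Servadei, E. Valdinoci, \emph{The Brezis-Nirenberg result for the fractional Laplacian}, Trans. Amer. Math. Soc. 367 (2015), 67--102.

\bibitem{SWY} L. Sun, J. Wei, W. Yang, \emph{On Brezis' first open problem: a complete solution}, preprint, 2025.

\end{thebibliography}

\end{document}
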